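\documentclass{amsart}
\usepackage{amssymb}
\title{A short proof of Scheepers' bound on the cardinality of Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\pf}{\par\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\newcommand{\poset}{\mathbb{P}}

\begin{document}
\begin{abstract}
Scheepers used a winning tactic in an ideal game to bound the cardinality of indestructibly Lindel\"of spaces with points ${\sf G}_{\delta}$. We prove his theorem in three short paragraphs, directly from the definition of indestructibility. We also give a self-contained proof for winning strategies.
\end{abstract}
\maketitle

A space has \emph{points ${\sf G}_{\delta}$} if each of its singletons is an intersection of countably many open sets. Following Tall \cite{Tall}, a space is \emph{indestructibly Lindel\"of} if its open sets generate a Lindel\"of topology in every countably closed forcing extension. By a theorem of Arhangel'skii, no Lindel\"of space with points ${\sf G}_{\delta}$ is as large as a measurable cardinal. Tall showed, starting from a supercompact cardinal, that for indestructibly Lindel\"of spaces the bound can consistently be $\aleph_1$. Scheepers reached the same conclusion from a measurable cardinal. His main result concerns the game $G^+(J)$, whose definition is recalled below:

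\begin{theorem}[Scheepers \cite{Sch}, Theorem 4]\label{main}
Let $J$ be a $\sigma$-complete free ideal on $\kappa$ for which TWO has a winning tactic in $G^+(J)$. If $X$ is indestructibly Lindel\"of and has points ${\sf G}_{\delta}$, then $\vert X\vert<\kappa$.
\end{theorem}

The proof in \cite{Sch} begins with a lemma on weakly precipitous ideals. It then builds, by transfinite recursion, a strategy in the Rothberger game of length $\omega_1$, and ends with the Scheepers--Tall characterization of indestructibility by that game \cite{ST}. Kada observed that a winning strategy for TWO can replace the tactic, by a theorem of Foreman and Veli\v{c}kovi\'c on lengthening games (see Remark (3) of \cite{Sch}). He later published a simplified proof of a slightly improved statement \cite{Kada2}. Tall and Usuba \cite{TU} extended the consistency result to pseudocharacter at most $\aleph_1$.

The proof given here uses no covering game, no transfinite recursion, no precipitousness and no elementary embedding. Its point is that a winning tactic is itself a countably closed ordering of the $J$-positive sets, and that the closures of the sets in a generic filter witness the failure of the Lindel\"of property. The only result quoted is that countably closed forcing adds no $\omega$-sequences of ground model elements.

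Section 1 contains the definitions, and Section 2 the whole proof of Theorem \ref{main}. In Section 3 we treat winning strategies, without the Foreman--Veli\v{c}kovi\'c theorem. In Section 4 we recover the consistency results. The sources of the ideas are discussed in Section 5.

\section{Ideals, tactics and countably closed forcing.}

An ideal $J$ on $\kappa$ is \emph{free} if it contains all finite subsets of $\kappa$ but not $\kappa$ itself. It is $\lambda$-\emph{complete} if it is closed under unions of fewer than $\lambda$ sets, and $\sigma$-\emph{complete} if it is $\aleph_1$-complete. Subsets of $\kappa$ which are not in $J$ are \emph{positive}, and $J^+$ is the family of positive sets.

In the game $G^+(J)$ players ONE and TWO take turns choosing positive sets
\[
  O_0\supseteq T_0\supseteq O_1\supseteq T_1\supseteq\cdots,
\]
the sets $O_n$ being ONE's. The winner is TWO exactly when $\bigcap_{n<\omega}T_n$ is positive. A \emph{tactic} for TWO is a function $\tau:J^+\to J^+$ with $\tau(A)\subseteq A$ for all $A$. It is \emph{winning} if TWO wins every play in which $T_n=\tau(O_n)$ for all $n$.

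A partial order $\poset$ is \emph{countably closed} if each descending $\omega$-sequence in it has a lower bound. If $\poset$ is countably closed and $G\subseteq\poset$ is generic over $V$, then:
\begin{equation}\tag{$*$}
  \mbox{Each countable subset of $G$ in $V[G]$ has a lower bound in $\poset$.}
\end{equation}
Indeed, as $G$ is a filter, it contains a descending $\omega$-sequence which goes below each member of the given subset. This sequence is in $V$ (\cite{Kunen}, VII.6.14), and so it has a lower bound.

No separation axioms are assumed. Closures are always computed in the ground model $V$.

\section{The cardinality bound.}

\noindent{\bf Proof of Theorem \ref{main}:} Let $\tau$ be a winning tactic. For $A,B\in J^+$ put
\[
  B\preceq A \quad\mbox{if and only if}\quad B=A \ \mbox{ or }\ B\subseteq\tau(A).
\]
Since $B\preceq A$ implies $B\subseteq A$, this is a partial order. If $A_0\succ A_1\succ\cdots$, then $A_0,\tau(A_0),A_1,\tau(A_1),\ldots$ is a play in which TWO follows $\tau$. Hence $\bigcap_n\tau(A_n)$ is positive, and it is a lower bound of the $A_n$. So $\poset=(J^+,\preceq)$ is countably closed.

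Let $X$ be a space with points ${\sf G}_{\delta}$ and $\vert X\vert\ge\kappa$; we may assume $\kappa\subseteq X$. Let $G\subseteq\poset$ be generic. We claim that
\[
  \mathcal{U}=\{X\setminus\overline{A}: A\in G\}
\]
covers $X$. Fix $x\in X$ and open sets $U_n$ with $\bigcap_nU_n=\{x\}$. For any $A\in\poset$ the positive set $\tau(A)\setminus\{x\}$ is the union of the sets $\tau(A)\setminus U_n$, so by $\sigma$-completeness one of these, say $B$, is positive. Then $B\preceq A$ and $x\notin\overline{B}$. Thus $\{B\in\poset:x\notin\overline{B}\}$ is dense, and $G$ meets it.

By $(*)$, any countably many members $A_n$ of $G$ include a common positive set. That set is nonempty and misses every $X\setminus\overline{A_n}$. So in $V[G]$ the open cover $\mathcal{U}$ has no countable subcover, and $X$ is not indestructibly Lindel\"of.
\epf

\section{The hypothesis ``TWO has a winning strategy in $G^+(J)$''.}

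This section is not needed for Theorem \ref{main}. It shows that the same method gives Kada's strengthening: only the partial order has to be changed.

Fix a winning strategy for TWO in $G^+(J)$. A \emph{position} is a finite sequence of complete innings in which TWO follows this strategy. Let $T(s)$ be TWO's last move in the position $s$, with $T(\emptyset)=\kappa$. If $B\subseteq T(s)$ is positive, let $s*B$ be the position which continues $s$ by one inning, ONE playing $B$. Then $T(s*B)\subseteq B$. For a nonempty set $p$ of positions put
\[
  K(p)=\bigcap_{s\in p}T(s).
\]
Call $p$ a \emph{condition} if it is nonempty and countable, and for all $s,t\in p$ some proper extension $s'\in p$ of $s$ satisfies $T(s')\subseteq T(t)$. Let $\mathbb{Q}$ be the set of conditions, ordered by reverse inclusion. The union of an increasing $\omega$-sequence of conditions is a condition, so $\mathbb{Q}$ is countably closed.

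\begin{lemma}\label{positions}
Let $p$ be a nonempty countable set of positions.
\begin{enumerate}
\item If $p$ is a condition, then $K(p)$ is positive.
\item If $B\subseteq K(p)$ is positive, then there is a condition $q\supseteq p$ with $K(q)\subseteq B$.
\end{enumerate}
\end{lemma}
\pf (1) Write $p=\{t_n:n<\omega\}$ and put $s_0=t_0$. Choose $s_{n+1}\in p$ properly extending $s_n$ with $T(s_{n+1})\subseteq T(t_n)$. The $s_n$ are initial segments of a single play, which TWO wins. So $\bigcap_nT(s_n)$ is positive, and it is a subset of $K(p)$.

(2) List $p$, with repetitions allowed, as $t_0,t_2,t_4,\ldots$. Fix $f:\omega\to\omega$ which takes each value infinitely often and satisfies $f(n)\le n$. Put $B_0=B$, and recursively
\[
  t_{2n+1}=t_{f(n)}*B_n,\qquad B_{n+1}=T(t_{2n+1}).
\]
By induction the $B_n$ are positive and decreasing, and $B_n\subseteq T(t_j)$ for all $j\le 2n$; in particular each step is legal. Let $q=\{t_i:i<\omega\}$. Given $i$ and $j$, take $n\ge j$ with $f(n)=i$. Then $t_{2n+1}$ properly extends $t_i$, and $T(t_{2n+1})\subseteq B_n\subseteq T(t_j)$. So $q$ is a condition, and $K(q)\subseteq T(t_1)\subseteq B$.
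\epf

Taking $p=\{\emptyset\}$ and $B=\kappa$ in (2) shows that $\mathbb{Q}$ is nonempty. Kada's strengthening is the case $\lambda=\aleph_1$ of the following.

\begin{theorem}\label{strategy}
Let $\lambda$ be an uncountable cardinal, and let $J$ be a $\lambda$-complete free ideal on $\kappa$ for which TWO has a winning strategy in $G^+(J)$. If $X$ is indestructibly Lindel\"of and each singleton of $X$ is an intersection of fewer than $\lambda$ open sets, then $\vert X\vert<\kappa$.
\end{theorem}
\pf Suppose that $\kappa\subseteq X$, and let $G\subseteq\mathbb{Q}$ be generic. Fix $x\in X$ and a family $\mathcal{V}$ of fewer than $\lambda$ open sets with $\bigcap\mathcal{V}=\{x\}$. For $p\in\mathbb{Q}$, Lemma \ref{positions}(1) and $\lambda$-completeness give $U\in\mathcal{V}$ with $K(p)\setminus U$ positive. Lemma \ref{positions}(2) then gives a condition $q\supseteq p$ with $x\notin\overline{K(q)}$. By genericity, the sets $X\setminus\overline{K(p)}$ for $p\in G$ cover $X$.

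By $(*)$, any countably many $p_n\in G$ have a lower bound $q$. The nonempty set $K(q)$ misses every $X\setminus\overline{K(p_n)}$. So $X$ is not Lindel\"of in $V[G]$, a contradiction.
\epf

\section{Collapsing a measurable cardinal.}

As in \cite{Sch}, the consistency result follows on combining the bound with the model of Galvin, Jech and Magidor (\cite{GJM}, \S4). We quote the following: if a measurable cardinal is L\'evy collapsed to $\aleph_2$ with countable conditions, then in the extension $2^{\aleph_0}=\aleph_1$, and there is an $\aleph_2$-complete free ideal $J$ on $\omega_2$ such that the nonzero elements of $\mathcal{P}(\omega_2)/J$ have a countably closed dense subset $D$.

\begin{corollary}[Scheepers \cite{Sch} for points ${\sf G}_{\delta}$; Tall--Usuba \cite{TU}]
Relative to the consistency of a measurable cardinal, it is consistent with $2^{\aleph_0}=\aleph_1$ that an indestructibly Lindel\"of space has at most $\aleph_1$ points whenever each of its singletons is an intersection of at most $\aleph_1$ open sets.
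\end{corollary}
\pf Work in the model just described. For $A\in J^+$ choose $\tau(A)\subseteq A$ whose class modulo $J$ is in $D$. In a play in which TWO follows $\tau$, the classes of TWO's moves descend in $D$. Hence some positive set is included, modulo $J$, in all of these moves. By $\sigma$-completeness their intersection is positive. So $\tau$ is winning, and Theorem \ref{strategy} applies with $\kappa=\lambda=\aleph_2$. For points ${\sf G}_{\delta}$, Theorem \ref{main} suffices.
\epf

\section{Remarks.}

\noindent{\bf (1)} If $J$ is dual to a $\sigma$-complete ultrafilter, the identity is a winning tactic and $G$ is that ultrafilter. Section 2 then reduces to the classical argument for Arhangel'skii's bound. Running such arguments with a generic ultrafilter is a standard technique, going back to Solovay and to Jech and Prikry. Generic elementary embeddings were applied to indestructibly Lindel\"of spaces by Tall \cite{Tall}. Two further ingredients have counterparts in \cite{Sch}: shrinking a positive set away from a neighborhood of a point, and using the tactic to obtain positive intersections. The simplification lies in letting the order $\preceq$ and genericity do the work of the recursion and of the game of length $\omega_1$.

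\medskip
\noindent{\bf (2)} Thinning an order so that it becomes countably closed is a known device; a similar relation occurs in the proof of Lemma 6 of Jech and Shelah \cite{JS}. It is also known that a Boolean algebra on which TWO wins the descending chain game embeds in a countably closed one (see the introduction of \cite{JS}), and Kada \cite{Kada1} proved that forcing with such an algebra preserves indestructibly Lindel\"of spaces. Lemma \ref{positions} is a direct proof of the part of this theory that is needed here.

\medskip
\noindent{\bf (3)} The contribution of this note is the proofs, and no novelty is claimed for the statements. I have seen only the abstract and opening of \cite{Kada2}, and I know \cite{TU} through the account in \cite{DT}. The detailed comparison above is therefore with the proof in \cite{Sch} and with Kada's modification of it described there.

\end{document}
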